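\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\bfc{{\mathbf c}}\def\bfu{{\mathbf u}}\def\bfy{{\mathbf y}}\def\bfz{{\mathbf z}}
\def\bfalp{{\boldsymbol\alpha}}\def\bfbet{{\boldsymbol\beta}}
\def\bfgam{{\boldsymbol\gamma}}\def\bfxi{{\boldsymbol\xi}}
\def\dbQ{{\mathbb Q}}\def\dbR{{\mathbb R}}\def\dbT{{\mathbb T}}\def\dbZ{{\mathbb Z}}
\def\calA{{\mathscr A}}\def\calB{{\mathscr B}}\def\calC{{\mathscr C}}
\def\calF{{\mathscr F}}\def\calP{{\mathscr P}}\def\calY{{\mathscr Y}}
\def\grC{{\mathfrak C}}\def\grM{{\mathfrak M}}\def\grm{{\mathfrak m}}
\def\grK{{\mathfrak K}}\def\grk{{\mathfrak k}}\def\grX{{\mathfrak X}}\def\grN{{\mathfrak N}}
\def\eps{\varepsilon}\def\le{\leqslant}\def\ge{\geqslant}\def\d{{\,{\rm d}}}

\begin{document}
\title[Lines through a moving point]{Lines through a moving point on diagonal hypersurfaces}
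\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11D45, 11D72, 11P55}
\keywords{Hardy-Littlewood method, rational lines, subconvexity}
\begin{abstract} When $k\ge 3$ and $s\ge k(k+1)$, Wooley obtained an asymptotic formula for the number of integral lines, with direction of height at most $B$, through a fixed point of the hypersurface $c_1x_1^k+\ldots+c_sx_s^k=n$. With no additional variables, we show that his formula persists on average as the point ranges over any product set of height up to $B^{1-\eps}$. One more variable permits height $B$, and for $s>2k(k+1)$ the formula holds at almost every point of height up to $B$. It follows that $k(k+1)+1$ variables suffice to count all lines in a box, where order $k^3$ were needed before. We also show that the formula can fail when $s<k(k+1)$.
\end{abstract}
\maketitle

\section{Introduction}
The circle method has been used to count lines on hypersurfaces by Parsell \cite{Par2000,Par2009} and Brandes \cite{Bra2014,Bra2021}, among others. For diagonal hypersurfaces of degree $k$, a wide gap separates two kinds of result. Wooley \cite{Woo2024} counts the lines through a \emph{fixed} point using only $k(k+1)$ variables, and so passes the convexity barrier. When the point is allowed to move, the available methods need order $k^3$ variables (see \cite{PY2026}). Our purpose is to make Wooley's theorem uniform in the point, and thereby to close this gap.

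Fix $k\ge 3$, non-zero integers $c_1,\ldots,c_s$ and an integer $n$, and put $K=k(k+1)/2$. Let $\calY=\calY(Y)$ be the set of integral solutions of
\begin{equation}\label{1.1}
c_1y_1^k+\ldots+c_sy_s^k=n
\end{equation}
with $1\le |y_i|\le Y$ $(1\le i\le s)$. For $\bfy\in\calY$, the line $\bfy+t\bfz$ lies on this hypersurface precisely when
\begin{equation}\label{1.2}
\sum_{i=1}^sc_iy_i^{k-j}z_i^j=0\quad(1\le j\le k).
\end{equation}
Let $N_{s,k}(B;\bfy)$ count the solutions $\bfz\in\dbZ^s\cap[-B,B]^s$ of \eqref{1.2}. Let $\calC(\bfy)$ be the product of the real and $p$-adic densities of this system, given by \eqref{3.2} below, and write
\[
\Delta(B;\bfy)=N_{s,k}(B;\bfy)-\calC(\bfy)B^{s-K}.
\]
Suppose that $s\ge k(k+1)$ and $n\ne0$, and that \eqref{1.2} has non-singular solutions in every completion of $\dbQ$. Then \cite[Theorem 1.1]{Woo2024} shows, for fixed $\bfy$, that $\calC(\bfy)>0$ and $\Delta(B;\bfy)=o(B^{s-K})$. The dependence on $\bfy$ is left unspecified. As we shall see, the main terms for $\bfy\in\calY$ add up to a quantity of order $(YB)^{s-K}$, and this is the bound to be beaten.

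\begin{theorem}\label{theorem1.1}
Let $k\ge3$, $s\ge k(k+1)$ and $n\ne0$. Suppose that $1\le Y\le B$, and let $\calA=\calA_1\times\cdots\times\calA_s$ be any product of sets of integers. Then
\begin{equation}\label{1.3}
\sum_{\bfy\in\calY\cap\calA}\Delta(B;\bfy)\ll(YB)^{s-K+\eps}(Y/B)^{1/(140k^5)}.
\end{equation}
When $s>k(k+1)$, there is a number $\delta>0$ for which
\begin{equation}\label{1.4}
\sum_{\bfy\in\calY\cap\calA}\Delta(B;\bfy)\ll(YB)^{s-K}B^{-\delta},
\end{equation}
and this holds also for $n=0$. The implicit constants are independent of $Y$, $B$ and $\calA$.
\end{theorem}

Wooley's asymptotic formula is the case in which $Y$ is fixed and $\calA$ is a single point. The bound \eqref{1.3} saves a power of $B$ whenever $Y\le B^{1-\eta}$, for any fixed $\eta>0$. At $s=k(k+1)$ it is again subconvex, since square-root cancellation in all $2s$ variables would give only $(YB)^{s/2}=(YB)^{s-K}$. The sets $\calA_i$ need have no structure, and may for instance consist of primes. We have not tried to optimise the saving.

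With about twice as many variables we may insert absolute values.

\begin{theorem}\label{theorem1.2}
Let $k\ge3$ and $s>2k(k+1)$. Then there is a number $\delta>0$ such that, whenever $1\le Y\le B$, one has
\[
\sum_{\bfy\in\calY}|\Delta(B;\bfy)|\ll(YB)^{s-K}B^{-\delta}.
\]
\end{theorem}

The natural sizes of $|\calY|$ and $\calC(\bfy)$ are $Y^{s-k}$ and $Y^{k-K}$. Theorem \ref{theorem1.2} shows that $|\Delta(B;\bfy)|\le B^{s-K-\delta/2}Y^{k-K}$ for all but $O(Y^{s-k}B^{-\delta/2})$ points of $\calY$. Thus the formula holds at almost every point as soon as the direction may be as large as the point. For comparison, when $Y=B$ the natural size of an individual main term exceeds $B^{s/2}$ only for $s>2k^2$.

Next we add up the main terms.

\begin{theorem}\label{theorem1.3}
Let $k\ge3$ and $s\ge k(k+1)$. Then there are numbers $\grC\ge0$ and $\delta>0$ for which
\begin{equation}\label{1.6}
\sum_{\bfy\in\calY}\calC(\bfy)=\grC Y^{s-K}+O(Y^{s-K-\delta}).
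\end{equation}
When $s>k(k+1)$, the number of integral solutions of \eqref{1.1} and \eqref{1.2} with $\bfy,\bfz\in[-B,B]^s$ is
\begin{equation}\label{1.7}
\grC B^{2s-k(k+1)}+O(B^{2s-k(k+1)-\delta}).
\end{equation}
\end{theorem}

Here $\grC$ is the product of an absolutely convergent singular series and singular integral. It is positive when the system \eqref{1.1}, \eqref{1.2} has a non-singular solution over each $\dbZ_p$, and the system with $n$ replaced by $0$ has one over $\dbR$. Together, Theorems \ref{theorem1.1} and \ref{theorem1.3} also count the lines in lopsided boxes, even at $s=k(k+1)$ when $n\ne0$ and $Y\le B^{1-\eta}$.

The case $n=0$ of \eqref{1.7} is the problem studied by Parsell. For $k=3$, Yeon \cite{Yeo2026} recently obtained the formula for $s\ge19$, and Parsell and Yeon \cite{PY2026} for $s\ge18$. We need $s\ge13$, and in general $k^2+k+1$ variables in place of order $k^3$. Lopsided boxes were treated by Brandes \cite{Bra2021} for general non-singular forms, with a number of variables exponential in $k$.

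One might hope to lower the number of variables as well. In this generality that is impossible.

\begin{theorem}\label{theorem1.4}
Let $k\ge3$ and $K+3\le s<k(k+1)$. Then there are $\bfc$, $\bfy$ and $n$, satisfying all the other hypotheses of \cite[Theorem 1.1]{Woo2024}, for which $\Delta(B;\bfy)\ge\frac12B^{s-K}$ for every $B\ge1$.
\end{theorem}

Our results leave three questions open. We do not reach $Y=B$ when $s=k(k+1)$. We do not prove Theorem \ref{theorem1.2} for $k(k+1)\le s\le2k(k+1)$. Finally, the examples in Theorem \ref{theorem1.4} have vanishing subsums in \eqref{1.1}, and we have no result for $s<k(k+1)$ at points without them.

We now outline the argument. The points $(y^k,y^{k-1}z,\ldots,z^k)$ lie on the cone over the moment curve. Decoupling for such cones follows from decoupling for the curve, by an idea of Pramanik and Seeger \cite{PS2007} (see \cite{BD2015,BGHS2021}, and \cite{JL2024} for the $p$-adic setting). We derive the discrete form that we need from Wooley's nested efficient congruencing \cite{Woo2019}.

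To pass the convexity barrier we use the shift $\bfz\mapsto\bfz+u\bfy$, as in \cite{Woo2024}. Only $B/Y$ shifts are now available, so the shift leaves major arcs far too wide for any pointwise approximation. The main new step is to show that the usual approximation nevertheless holds on these arcs in the $2K$-th mean. Theorem \ref{theorem1.2} rests on a further mean value estimate, in which we average over prime dilations in the spirit of K\'atai \cite{Kat1986}.

The basic mean value estimate is derived in \S2, and the local densities are prepared in \S3. We apply the shift in \S4 and treat the wide major arcs in \S5. Further minor arc estimates occupy \S6, and Theorems \ref{theorem1.1} and \ref{theorem1.2} are proved in \S7. The other two theorems are the subject of \S\S8 and 9.

Any statement involving $\eps$ is asserted for each $\eps>0$. Implicit constants may depend on $k$, $s$, $\bfc$, $n$ and $\eps$, but never on $\bfy$. We write $e(\theta)=e^{2\pi i\theta}$ and $\dbT=\dbR/\dbZ$, and $\|\theta\|$ is the distance from $\theta$ to $\dbZ$. Until \S9 we suppose that $s\ge2K$ and $1\le Y\le B$. We may and do suppose that each $\calA_i$ is contained in $\{y:1\le|y|\le Y\}$.

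\section{A mean value estimate for binary forms}
Write
\[
\Phi(y,z;\bfalp)=\sum_{j=0}^k\alpha_jy^{k-j}z^j,
\]
with the understanding that $\alpha_0=0$ when $\bfalp$ has only the $k$ coordinates $\alpha_1,\ldots,\alpha_k$. Our starting point is \cite[Corollary 3.2]{Woo2019}, which we state as follows.

\begin{lemma}\label{lemma2.1}
Let $p>k$ be prime and $\eps>0$, and let $q$ be a sufficiently large power of $p$. Given a finitely supported complex sequence $(b_m)$ and a set $Z\subseteq\dbZ$, put
\[
\Upsilon(Z)=\Bigl(\sum_{m\in Z}|b_m|^2\Bigr)^{1-K}q^{-k^2}\sum_{\bfu\bmod q^k}\Bigl|\sum_{m\in Z}b_me\Bigl(\frac{u_1m+\ldots+u_km^k}{q^k}\Bigr)\Bigr|^{2K},
\]
interpreted as $0$ when $b_m$ vanishes on $Z$. Then $\Upsilon(\dbZ)\le q^\eps\sum_{a=1}^q\Upsilon(a+q\dbZ)$.
\end{lemma}

Let $\calB(Y,B)$ be the set of integral pairs $(y,z)$ with $1\le|y|\le Y$ and $|z|\le B$. For a complex function $w$ supported on such a set, define
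\[
G_w(\bfalp)=\sum_{y,z}w(y,z)e(\Phi(y,z;\bfalp))\quad\text{and}\quad R(w)=\sum_{\lambda\in\dbQ}\Bigl(\sum_{z/y=\lambda}|w(y,z)|\Bigr)^2.
\]

\begin{lemma}\label{lemma2.2}
When $w$ is supported on $\calB(X,X)$, one has
\[
\int_{\dbT^{k+1}}|G_w(\bfalp)|^{2K}\d\bfalp\ll X^\eps R(w)^{K-1}\sum_{y,z}|w(y,z)|^2\le X^\eps R(w)^K.
\]
\end{lemma}

\begin{proof} Fix $p$ and $q$ as in Lemma \ref{lemma2.1}, depending only on $k$ and $\eps$. Divide the support into $O(\log 2X)$ classes according to the power $p^v$ exactly dividing $y$ and the residue of $y/p^v$ modulo $q^k$. In each class we may replace $y$ by $y/p^v$ and $\alpha_j$ by $p^{v(k-j)}\alpha_j$. It therefore suffices to treat the case in which $y\equiv y_0\pmod{q^k}$ on the support, with $p\nmid y_0$. Every slope $\lambda=z/y$ then lies in $\dbZ_p$.

Let $g_\lambda$ be the part of $G_w$ with $z/y=\lambda$. For a residue class $\mathfrak c=a+q^l\dbZ_p$, with $a\in\dbZ$, put
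\[
J(\mathfrak c)=\int_{\dbT^{k+1}}\Bigl|\sum_{\lambda\in\mathfrak c}g_\lambda(\bfalp)\Bigr|^{2K}\Bigl(\sum_{\lambda\in\mathfrak c}|g_\lambda(\bfalp)|^2\Bigr)^{1-K}\d\bfalp.
\]
Choose distinct integers $m_\lambda\equiv(\lambda-a)/q^l\pmod{q^k}$, one for each slope $\lambda\in\mathfrak c$ that occurs. Given $\bfu\in\dbZ^k$, translate $\bfalp$ by the coefficient vector of the binary form
\[
q^{-k}\sum_{j=1}^ku_jy^{k-j}\Bigl(\frac{z-ay}{q^l}\Bigr)^j.
\]
If $z/y=\lambda\in\mathfrak c$, then $(z-ay)/q^l$ is an integer congruent to $y_0m_\lambda$ modulo $q^k$. The translation therefore multiplies $g_\lambda$ by $e(y_0^k(u_1m_\lambda+\ldots+u_km_\lambda^k)/q^k)$, and leaves $|g_\lambda|$ unchanged. Average over $\bfu$ modulo $q^k$, and apply Lemma \ref{lemma2.1} with $b_{m_\lambda}=g_\lambda(\bfalp)$. This gives $J(\mathfrak c)\le q^\eps\sum_{\mathfrak c'}J(\mathfrak c')$, where $\mathfrak c'$ runs over the classes modulo $q^{l+1}$ inside $\mathfrak c$.

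Iterate until $q^l>2X^2$, when each class contains at most one slope. On a given slope, the monomial $y^k$ takes each value at most twice. Hence
\[
J(\dbZ_p)\ll X^{2\eps}\sum_\lambda\int_{\dbT^{k+1}}|g_\lambda|^2\d\bfalp\le2X^{2\eps}\sum_{y,z}|w(y,z)|^2.
\]
Since $\sum_\lambda|g_\lambda|^2\le R(w)$, the lemma follows.
\end{proof}

The number of points of $\calB(Y,B)$ with the same slope as $(y,z)$ is at most $2B\gcd(y,z)/|z|$ when $z\ne0$, and at most $2Y$ when $z=0$. For fixed $y$, the sum of these bounds over $|z|\le B$ is $O(B^{1+\eps})$. Cauchy's inequality therefore shows that, when $w$ is supported on $\calB(Y,B)$,
\begin{equation}\label{2.1}
R(w)\ll B^{1+\eps}\sum_y\max_z|w(y,z)|^2.
\end{equation}
In particular, if $|w|\le1$ and $w$ is supported on $\mathscr S\subseteq\calB(Y,B)$, then
\begin{equation}\label{2.2}
\int_{\dbT^{k+1}}|G_w(\bfalp)|^{2K}\d\bfalp\ll(YB)^{K-1+\eps}|\mathscr S|.
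\end{equation}

We need two more known facts. First, for any complex numbers $b_y$, one has
\begin{equation}\label{2.3}
\int_\dbT\Bigl|\sum_{|y|\le Y}b_ye(\alpha y^k)\Bigr|^s\d\alpha\ll Y^{s-k+\eps}\Bigl(Y^{-1}\sum_{|y|\le Y}|b_y|^2\Bigr)^{s/2}.
\end{equation}
For $s=2K$ this follows from the weighted form of Vinogradov's mean value theorem \cite[Corollary 1.4]{Woo2019}, on summing over the $O(Y^{K-k})$ values of the lower power sums. For larger $s$ one bounds the remaining factors by Cauchy's inequality. In particular, we have $|\calY|\ll Y^{s-k+\eps}$.

Second, we use the estimate of Weyl type in \cite[Theorem 1.6]{Woo2012}.

\begin{lemma}\label{lemma2.3}
Let $0<\tau<1/(4k(k-1))$ and $\theta>k\tau$, and let $X$ be large. If
\[
\Bigl|\sum_{1\le x\le X}e(\alpha_1x+\ldots+\alpha_kx^k)\Bigr|\ge X^{1-\tau},
\]
then there is a natural number $q\le X^\theta$ with $\|q\alpha_j\|\le X^{\theta-j}$ $(1\le j\le k)$.
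\end{lemma}

\section{The singular series and singular integral}
For $\bfxi\in(\dbQ/\dbZ)^k$, let $q=q(\bfxi)$ be the order of $\bfxi$. Put
\[
S(\bfxi)=q^{-1}\sum_{r=1}^qe(\xi_1r+\ldots+\xi_kr^k),\qquad I(\bfgam)=\int_{-1}^1e(\gamma_1\zeta+\ldots+\gamma_k\zeta^k)\d\zeta,
\]
and $T(q)=\sum_{q(\bfxi)=q}|S(\bfxi)|^s$. When $t>K+2$, both $\sum|S(\bfxi)|^t$ and $\int|I(\bfgam)|^t\d\bfgam$ converge (see \cite[Theorems 1.3 and 2.4]{ACK2004}). Also, one has $S(\bfxi)\ll q^{\eps-1/k}$ and $I(\bfgam)\ll(1+|\bfgam|)^{-1/k}$ (see \cite[Theorems 7.1 and 7.3]{Vau1997}). Since $s-k>K+2$, it follows that
\begin{equation}\label{3.1}
\sum_{q=1}^\infty qT(q)<\infty\quad\text{and}\quad\int_{\dbR^k}(1+|\bfgam|)|I(\bfgam)|^s\d\bfgam<\infty.
\end{equation}

Equip $\grX=(\dbQ/\dbZ)^k\times\dbR^k$ with the product of counting and Lebesgue measure. For $(\bfxi,\bfbet)\in\grX$, define
\[
v_i(y)=q^{-1}\sum_{r=1}^qe(c_i\Phi(y,r;\bfxi))\int_{-B}^Be(c_i\Phi(y,\zeta;\bfbet))\d\zeta.
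\]
The product of the singular series and singular integral for \eqref{1.2} is then given by the absolutely convergent integral
\begin{equation}\label{3.2}
\calC(\bfy)B^{s-K}=\int_\grX v_1(y_1)\cdots v_s(y_s).
\end{equation}
Its identification with the product of local densities is standard (see \cite[\S5]{Woo2024}). Put
\[
V_i=V_i(\alpha_0,\bfxi,\bfbet)=\sum_{y\in\calA_i}e(c_i\alpha_0y^k)v_i(y).
\]
By orthogonality,
\begin{equation}\label{3.3}
B^{s-K}\sum_{\bfy\in\calY\cap\calA}\calC(\bfy)=\int_{\dbT\times\grX}V_1\cdots V_s\,e(-n\alpha_0).
\end{equation}
We measure points of $\grX$ by the height $H=q(1+\max_j|\beta_j|Y^{k-j}B^j)$, and write $\grX_L$ for the set on which $H>L$.

\begin{lemma}\label{lemma3.1}
When $L>0$ and $1\le i\le s$, one has
\[
\int_{\dbT\times\grX_L}|V_i|^s+\sum_{\bfy\in\calY}\int_{\grX_L}|v_1(y_1)\cdots v_s(y_s)|\ll(YB)^{s-K}Y^\eps L^{-1/3}.
\]
\end{lemma}

\begin{proof} Detect \eqref{1.1} by orthogonality in the second term. By \eqref{2.3} and H\"older's inequality, it then suffices to show that
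\begin{equation}\label{3.4}
\int_\grX H^{1/3}\Bigl(Y^{-1}\sum_{1\le|y|\le Y}|v_i(y)|^2\Bigr)^{s/2}\ll B^{s-K}Y^{k-K}.
\end{equation}
Fix $q$ and $y$, and put $d=\gcd(q,y)$. The map $(\xi_j)\mapsto(c_iy^{k-j}\xi_j)$ on $(q^{-1}\dbZ/\dbZ)^k$ has kernel of size $O(d^{K-k})$. It takes an element of order $q$ to one of order $q/m$, for some $m\mid\gcd(q,c_id^{k-1})$. On substituting $\gamma_j=c_iy^{k-j}B^j\beta_j$ and using \eqref{3.1}, we obtain
\[
\sum_{q(\bfxi)=q}\int_{\dbR^k}H^{1/3}|v_i(y)|^s\d\bfbet\ll B^{s-K}Y^{k-K}q^{1/3}\Bigl(\frac Y{|y|}\Bigr)^\kappa d^{K-k}\sum_{m\mid\gcd(q,c_id^{k-1})}T(q/m),
\]
where $\kappa=K-k+(k-1)/3<s/2$. The sum of $Y^{-1}(Y/|y|)^{2\kappa/s}$ over the multiples $y$ of $d$ with $1\le|y|\le Y$ is $O(1/d)$. Apply Minkowski's inequality to the sum over $y$, and then H\"older's inequality to the sum over $d\mid q$. The left hand side of \eqref{3.4} is thus at most a constant multiple of $B^{s-K}Y^{k-K}$ times
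\[
\sum_qq^{1/2}\sum_{d\mid q}d^{K-k-s/2}\sum_{m\mid\gcd(q,c_id^{k-1})}T(q/m)\le\sum_dd^{-k}\sum_{m\mid c_id^{k-1}}m^{1/2}\sum_rr^{1/2}T(r).
\]
This is finite, by \eqref{3.1} and the hypothesis $k\ge3$.
\end{proof}

\section{A minor arc estimate from the shift}
For $\bfalp\in\dbT^{k+1}$, put
\[
F_i(\bfalp)=\sum_{y\in\calA_i}\sum_{|z|\le B}e(c_i\Phi(y,z;\bfalp))\quad\text{and}\quad\calF(\bfalp)=F_1(\bfalp)\cdots F_s(\bfalp)e(-n\alpha_0).
\]
Then
\begin{equation}\label{4.1}
\sum_{\bfy\in\calY\cap\calA}N_{s,k}(B;\bfy)=\int_{\dbT^{k+1}}\calF(\bfalp)\d\bfalp.
\end{equation}
In this section and the next, we suppose that $n\ne0$ and that $U=B/Y$ is large. We set
\[
L=U^{1/(70k^4)},\qquad P=L^{7k^3},\qquad W=P^{5k}=U^{1/2}.
\]
Let $\grM$ be the union of the disjoint arcs
\[
\{\bfalp\in\dbT^{k+1}:|\alpha_j-\xi_j|\le LW^{-j}\ (1\le j\le k)\},
\]
with $q(\bfxi)\le L$, and let $\grm$ be its complement. No condition is placed on $\alpha_0$. For $u\in\dbZ$, define $\Gamma_u$ by
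\[
\Phi(y,z;\Gamma_u\bfalp)=\Phi(y,z+uy;\bfalp).
\]
This unipotent integral map is a measure-preserving automorphism of $\dbT^{k+1}$.

\begin{lemma}\label{lemma4.1}
One has
\[
\sum_{1\le u\le W}\int_{\Gamma_u\grm}\calF(\bfalp)\d\bfalp\ll W(YB)^{s-K+\eps}L^{-1/(2k)}.
\]
\end{lemma}

\begin{proof} The difference $F_i(\Gamma_u\bfalp)-F_i(\bfalp)$ is a signed sum over $O(WY^2)$ points of $\calB(Y,2B)$. By \eqref{2.2}, its $2K$-th moment is $O((YB)^{K+\eps}W^{-1})$. The zeroth coordinate of $\Gamma_u\bfalp$ is $\Phi(1,u;\bfalp)$. Hence H\"older's inequality, \eqref{2.2} and the trivial bound $F_i\ll YB$ give
\[
\int_{\Gamma_u\grm}\calF\d\bfalp=\int_\grm F_1\cdots F_s\,e(-n\Phi(1,u;\bfalp))\d\bfalp+O\bigl((YB)^{s-K+\eps}W^{-1/(2K)}\bigr).
\]
Apply Lemma \ref{lemma2.3} with $\tau=1/(70k^5)$ and $\theta=3k\tau/2$, so that $W^\tau=L^{1/(2k)}$ and $|n|W^\theta\le L$. For $\bfalp\in\grm$, it shows that
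\[
\Bigl|\sum_{1\le u\le W}e(-n\Phi(1,u;\bfalp))\Bigr|<WL^{-1/(2k)}.
\]
The lemma follows on summing over $u$ and using \eqref{2.2} once more.
\end{proof}

\section{The analysis of the wide major arcs}
The arcs of $\grM$ may have width as large as $B^{-\eps}$, so we approximate $F_i$ on them in the mean. The idea is that a sum over a lattice is an average of sums over sheared sublattices of prime index $\ell$. This average retains only the Fourier modes in the shear parameter that are divisible by $\ell$, and a non-zero integer has few prime divisors.

Write $\Omega(\omega)=\dbT\times[-\omega,\omega]^k$.

\begin{lemma}\label{lemma5.1}
Let $1\le q\le P$ and $r\in\dbZ$, and suppose that $|b_y|\le1$. Then
\begin{align*}
\int_{\Omega(P^{-3k})}\biggl|\sum_{1\le|y|\le Y}b_y\biggl(\sum_{\substack{|z|\le B\\z\equiv r\,(q)}}e(\Phi(y,z;\bfbet))-\frac1q\int_{-B}^B&e(\Phi(y,\zeta;\bfbet))\d\zeta\biggr)\biggr|^{2K}\d\bfbet\\
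&\ll qP^{-1/2}(YB)^{K+\eps}.
\end{align*}
\end{lemma}

\begin{proof} We consider sets $Z$ of pairs $(y,\zeta)\in\dbZ\times\dbR$, with $1\le|y|\le Y$ and $|\zeta|\le2B$, such that each section with $y$ fixed is a union of at most two intervals. Let $\mu(Z)$ be the total length of these sections, and put $\phi_Z(y,\zeta)=1_Z(y,\zeta)e(\Phi(y,\zeta;\bfbet))$. For $\frac12\le\lambda\le2P$, $\sigma\in\dbR$ and $a\in\dbZ$, define the functions of $\bfbet$
\begin{align*}
E_Z(\lambda,\sigma,a)&=q\lambda\sum_yb_y\sum_{z\equiv a\,(q)}\phi_Z(y,\lambda(z+q\sigma y)),\\
M_Z&=\sum_yb_y\int_\dbR\phi_Z(y,\zeta)\d\zeta.
\end{align*}
As a function of $\sigma$, the sum $E_Z$ has period $1$ and mean value $M_Z$. We use the normalised moment
\[
[g]=(q^2YB)^{-K}\int_{\Omega(P^{-2k})}|g|^{2K}\d\bfbet.
\]

We first claim that
\begin{equation}\label{5.1}
[E_Z(\lambda,\sigma,a)]+[M_Z]\ll B^\eps\bigl(\mu(Z)/(YB)+1/P\bigr).
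\end{equation}
We may suppose that $0\le\sigma\le1$. Make the linear change of variables defined by
\begin{equation}\label{5.2}
\Phi(y,\lambda(z+q\sigma y);\bfbet)=\Phi(y,z;\bfbet').
\end{equation}
It has Jacobian $\lambda^K$, and it maps $\Omega(P^{-2k})$ into $\Omega(C)$ for some $C\ll1$. Since $2P^2\le U$, the pairs $(y,z)$ that occur lie in $\calB(Y,3B/\lambda)$, and $3B/\lambda\ge Y$. Their number is $O(\mu(Z)/\lambda+Y)$. So \eqref{2.2} bounds the integral of $|E_Z|^{2K}$ by a multiple of
\[
(q\lambda)^{2K}\lambda^{-K}(YB/\lambda)^{K-1+\eps}(\mu(Z)/\lambda+Y)\ll q^{2K}(YB)^{K-1+\eps}(\mu(Z)+\lambda Y).
\]
As $\lambda/B\le1/P$, this proves \eqref{5.1} for $E_Z$. Averaging over $\sigma$ proves it for $M_Z$.

Now let $Z_0$ be the set defined by $1\le|y|\le Y$ and $|\zeta|\le B$. By the pigeonhole principle, there are $P_1\in[P,2P]$ and a non-empty set $\calP$ of primes in $(P,2P]\cap[P_1,P_1+P^{1/2}]$, all congruent modulo $q$, with $|\calP|\gg P^{1/2}/(q\log P)$. Choose $a$ with $\ell a\equiv r\pmod q$ for all $\ell\in\calP$, and put
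\[
g(\sigma)=E_{Z_0}(P_1,\sigma,a)-M_{Z_0},\qquad(A_\ell g)(\sigma)=\frac1\ell\sum_{j=1}^\ell g(\sigma+j/\ell).
\]
Suppose that $\ell\nmid y$. As $z$ runs over the class $a$ modulo $q$ and $j$ runs from $1$ to $\ell$, the integer $\ell z+qjy$ runs exactly once over the class $r$ modulo $q$. So the terms with $\ell\nmid y$ contribute equally to $(A_\ell g)(\sigma)$ and to $E_{Z_0}(P_1/\ell,\ell\sigma,r)-M_{Z_0}$. The part of $Z_0$ with $\ell\mid y$ has $\mu\ll YB/P$. Hence \eqref{5.1} gives
\begin{equation}\label{5.3}
[E_{Z_0}(P_1/\ell,\ell\sigma,r)-M_{Z_0}]\ll[(A_\ell g)(\sigma)]+B^\eps/P.
\end{equation}

Next fix $\bfbet$. The function $g$ has mean zero and total variation $B^{O(1)}$. Its Fej\'er mean $g^*$ of order $N$ therefore satisfies $\int_0^1|g-g^*|^{2K}\d\sigma\le1$, provided that $N$ is a sufficiently large fixed power of $B$. Consider the linear operator $h\mapsto(A_\ell(h^*-\widehat h(0)))_{\ell\in\calP}$ from $L^t(\dbT)$ to $L^t(\calP\times\dbT)$, with counting measure on $\calP$. For $t=\infty$ its norm is at most $2$. For $t=2$ its norm is $O(\sqrt{\log N})$, because $A_\ell$ retains only the frequencies divisible by $\ell$, and a non-zero integer of size at most $N$ has $O(\log N)$ prime divisors. The Riesz--Thorin theorem therefore yields
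\[
\sum_{\ell\in\calP}\int_0^1|A_\ell g|^{2K}\d\sigma\ll(\log B)\int_0^1|g|^{2K}\d\sigma+P.
\]
Integrate over $\bfbet$, and apply \eqref{5.1} and \eqref{5.3}. We find that
\[
\sum_{\ell\in\calP}\int_0^1[E_{Z_0}(P_1/\ell,\sigma,r)-M_{Z_0}]\d\sigma\ll B^\eps.
\]
Consequently there exist $\lambda\in[1-P^{-1/2},1]$ and $\sigma\in[0,1]$ for which
\begin{equation}\label{5.4}
[E_{Z_0}(\lambda,\sigma,r)-M_{Z_0}]\ll qP^{-1/2}B^\eps.
\end{equation}

It remains to remove $\lambda$ and $\sigma$. Under the substitution \eqref{5.2}, the function in \eqref{5.4} becomes $\lambda(E_{Z_1}(1,0,r)-M_{Z_1})$, evaluated at $\bfbet'$, where $Z_1$ is defined by $1\le|y|\le Y$ and $|\lambda(\zeta+q\sigma y)|\le B$. The inverse substitution enlarges the last $k$ coordinates by a factor $O(q^{k-1})$, so the image of $\Omega(P^{-2k})$ contains $\Omega(P^{-3k})$. Finally, both $Z_1\setminus Z_0$ and $Z_0\setminus Z_1$ have $\mu\ll YBP^{-1/2}$. By \eqref{5.1}, we may thus replace $Z_1$ by $Z_0$ with an acceptable error. The lemma follows on dividing by $q^{2K}$.
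\end{proof}

\begin{lemma}\label{lemma5.2}
When $1\le u\le W$, one has
\[
\int_{\Gamma_u\grM}\calF(\bfalp)\d\bfalp=B^{s-K}\sum_{\bfy\in\calY\cap\calA}\calC(\bfy)+O\bigl((YB)^{s-K+\eps}L^{-1/3}\bigr).
\]
\end{lemma}

\begin{proof} The map $\Gamma_u$ permutes the $\bfxi$ of each given order. Hence $\Gamma_u\grM$ consists of the points $(\alpha_0,\bfxi+\bfbet)$ with $\alpha_0\in\dbT$, $q(\bfxi)\le L$ and $\bfbet\in\Lambda_u$. Here $\Lambda_u$ contains the box $|\beta_j|\le2^{-k-1}LW^{-j}$ and is contained in the box $|\beta_j|\le2^{k+1}LW^{-j}$. In particular, we have $c_i\Lambda_u\subseteq[-P^{-3k},P^{-3k}]^k$.

Fix $\bfxi$, and divide the sum over $z$ in $F_i$ into residue classes $r$ modulo $q$. Apply Lemma \ref{lemma5.1} to each, with $b_y=1_{\calA_i}(y)e(c_i\Phi(y,r;\bfxi))$. This shows that the norm of $F_i(\alpha_0,\bfxi+\bfbet)-V_i(\alpha_0,\bfxi,\bfbet)$ in $L^{2K}(\dbT\times\Lambda_u)$ is
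\[
\ll L^2P^{-1/(4K)}(YB)^{1/2+\eps}\le L^{-k-2}(YB)^{1/2+\eps}.
\]
By \eqref{2.2}, both $F_i$ and $V_i$ therefore have norm $O((YB)^{1/2+\eps})$ in this space, and both are $O(YB)$ pointwise. There are $O(L^{k+1})$ arcs. So H\"older's inequality allows us to replace $F_1\cdots F_s$ by $V_1\cdots V_s$ at a total cost of $O((YB)^{s-K+\eps}L^{-1})$. Outside the set given by $q\le L$ and $\bfbet\in\Lambda_u$ one has $H\gg L$. The conclusion now follows from \eqref{3.3} and Lemma \ref{lemma3.1}.
\end{proof}

\section{Further minor arc estimates}
We now drop the assumptions of \S4, and suppose only that $B$ is large. For $\bfalp\in\dbT^k$, put
\[
f(\bfalp;y)=\sum_{|z|\le B}e(\Phi(y,z;\bfalp))\quad\text{and}\quad\rho(\bfalp)^2=\frac1{YB^2}\sum_{1\le|y|\le Y}|f(\bfalp;y)|^2.
\]
Write $Q=B^{1/(10k)}$. Let $\grK\subseteq\dbT^k$ be the union of the disjoint arcs
\[
|\alpha_j-\xi_j|\le QY^{j-k}B^{-j}\quad(1\le j\le k),
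\]
with $q(\bfxi)\le Q$, and let $\grk$ be its complement. The next proof includes a familiar recurrence argument (compare \cite[Lemma 4.5]{GT2012}).

\begin{lemma}\label{lemma6.1}
There is a number $\tau=\tau(k)>0$ such that $\rho(c_i\bfalp)\le B^{-\tau}$ whenever $\bfalp\in\grk$ and $1\le i\le s$.
\end{lemma}

\begin{proof} Put $\Xi=B^\tau$, with $\tau$ small. Below, exponents $O(1)$ depend only on $k$. If $\rho(c_i\bfalp)>\Xi^{-1}$, then $|f(c_i\bfalp;y)|\gg B/\Xi$ for $\gg Y/\Xi^2$ values of $y$. Apply Lemma \ref{lemma2.3} for each of these, and then the pigeonhole principle. We obtain $q\le\Xi^{O(1)}$ and a set $\mathscr D\subseteq[1,Y]$ of at least $Y\Xi^{-O(1)}$ integers with
\[
\|qc_i\alpha_jy^{k-j}\|\le\Xi^{O(1)}B^{-j}\quad(y\in\mathscr D,\ 1\le j\le k).
\]

Fix $j<k$, and put $l=k-j$ and $\gamma=qc_i\alpha_j$. We claim that there is a natural number $q_j\le\Xi^{O(1)}$ with $\|q_j\gamma\|\le\Xi^{O(1)}B^{-j}Y^{-l}$. If $Y$ is at most a fixed power of $\Xi$, take $q_j=y^l$ for any $y\in\mathscr D$. We may thus suppose that $Y$ exceeds a sufficiently large fixed power of $\Xi$.

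The Erd\H os--Tur\'an inequality gives $h\le\Xi^{O(1)}$ with $|\sum_{1\le y\le Y}e(h\gamma y^l)|\ge Y\Xi^{-O(1)}$. Weyl's inequality then gives $q_j\le\Xi^{O(1)}$ for which $\theta=\|q_j\gamma\|$ is at most $\Xi^{O(1)}Y^{-l}$. For $y\in\mathscr D$, the number $\theta y^l$ lies within $\Xi^{O(1)}B^{-j}$ of one of $\Xi^{O(1)}$ integers. Hence two elements $y,y'$ of $\mathscr D$ with $y-y'\ge Y\Xi^{-O(1)}$ share the same integer. Then $\theta(y-y')^l\le\Xi^{O(1)}B^{-j}$, which proves the claim.

On using the denominator $|c_i|qq_1\cdots q_{k-1}$, we conclude that $\bfalp\in\grK$ when $\tau$ is small enough.
\end{proof}

Vinogradov's mean value theorem for a single $y$ would save only $B^K$ in the moments of $\rho$. The next lemma saves the further factor $Y^{K-k}$.

\begin{lemma}\label{lemma6.2}
One has
\[
\int_{\dbT^k}\rho(\bfalp)^{6K}\d\bfalp\ll B^{\eps-K}Y^{k-K}.
\]
\end{lemma}

\begin{proof} For $1\le D\le Y$, put $\rho_D^2=D^{-1}B^{-2}\sum_{D/2<|y|\le D}|f(\bfalp;y)|^2$. Then $\rho^2$ is the sum of $(D/Y)\rho_D^2$ over $D=Y,Y/2,\ldots$, and $(D/Y)^{3K}D^{k-K}\le Y^{k-K}$. It therefore suffices to show, for $B^{-1}\le\nu\ll1$, that
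\begin{equation}\label{6.1}
\operatorname{mes}\{\bfalp:\rho_D(\bfalp)\ge\nu\}\ll\nu^{-6K}B^{\eps-K}D^{k-K}.
\end{equation}

Put $P=B^\eps\nu^{-2}$, and let $\calP$ be the set of primes in $(P,2P]$. For each $y$, at least half of the primes $\ell\in\calP$ do not divide $y$. For such $\ell$, every integer is uniquely of the form $\ell x+jy$ with $0\le j<\ell$. Let $\chi_{\ell,j}(y,x)$ be the indicator function of the conditions
\[
D/2<|y|\le D,\qquad\ell\nmid y,\qquad|\ell x+jy|\le B.
\]
These force $|x|\le B/P+D$. Write $f(\bfalp;y)$ as an average over the admissible $\ell$, and apply Cauchy's inequality to the sum over $x$. This gives
\begin{equation}\label{6.2}
|\calP|^2DB^2\rho_D^2\ll(B/P+D)\sum_{\ell,j}\sum_{\ell',j'}|G_{\ell,j,\ell',j'}(\bfalp)|,
\end{equation}
where
\[
G_{\ell,j,\ell',j'}(\bfalp)=\sum_{y,x}\chi_{\ell,j}\chi_{\ell',j'}\,e\bigl(\Phi(y,\ell x+jy;\bfalp)-\Phi(y,\ell'x+j'y;\bfalp)\bigr).
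\]
This sum is empty unless $|j/\ell-j'/\ell'|\le4B/(PD)$. So, given $\ell$, $j$ and $\ell'$, only $O(M)$ values of $j'$ matter, where $M=\min\{P,B/D\}$. Note that $(B/P+D)M\le2B$. Since $\sum_j\sum_{y,x}\chi_{\ell,j}\ll DB$, the terms with $\ell=\ell'$ contribute $O(|\calP|DB^2)$ to the right hand side of \eqref{6.2}.

When $\ell\ne\ell'$, we have $G_{\ell,j,\ell',j'}(\bfalp)=G_w(\bfgam)$, where $w=\chi_{\ell,j}\chi_{\ell',j'}$ and $\bfgam\in\dbT^{k+1}$ depends linearly on $\bfalp$. The map $\bfalp\mapsto(\gamma_1,\ldots,\gamma_k)$ is integral and triangular, with non-zero diagonal entries $\ell^m-\ell'^m$ $(1\le m\le k)$. It therefore preserves measure on $\dbT^k$. Also, $G_w^K$ is a trigonometric polynomial in $\gamma_0$ of degree at most $KD^k$, so that
\[
\sup_{\gamma_0}|G_w|^{2K}\ll D^k\int_\dbT|G_w|^{2K}\d\gamma_0.
\]
By Lemma \ref{lemma2.2}, the norm of $G_{\ell,j,\ell',j'}$ in $L^{2K}(\dbT^k)$ is thus $O(B^\eps D^{k/(2K)}R(\chi_{\ell,j})^{1/2})$.

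For fixed $\ell$, the maps $(y,x)\mapsto(y,\ell x+jy)$ take slopes to slopes. They also take the supports of the $\chi_{\ell,j}$ injectively to disjoint subsets of $\calB(D,B)$. Hence \eqref{2.1} gives $\sum_jR(\chi_{\ell,j})\ll DB^{1+\eps}$, and so $\sum_jR(\chi_{\ell,j})^{1/2}\ll(PDB^{1+\eps})^{1/2}$.

We now deduce from \eqref{6.2} and Minkowski's inequality that $\rho_D^2\ll|\calP|^{-1}+\Theta$, where $\Theta\ge0$ satisfies
\[
\int_{\dbT^k}\Theta^{2K}\d\bfalp\ll P^KB^{\eps-K}D^{k-K}.
\]
Since $|\calP|^{-1}=o(\nu^2)$, the inequality $\rho_D\ge\nu$ implies that $\Theta\gg\nu^2$. This proves \eqref{6.1}.
\end{proof}

\section{The proof of Theorems \ref{theorem1.1} and \ref{theorem1.2}}
We first dispose of the narrow major arcs $\grK$. Put
\[
E(\bfy)=\int_\grk f(c_1\bfalp;y_1)\cdots f(c_s\bfalp;y_s)\d\bfalp.
\]
On $\grK$ one has $f(c_i\bfalp;y)=v_i(y)+O(Q^2)$, uniformly for $1\le|y|\le Y$ (see \cite[Theorem 7.2]{Vau1997}). Also, the measure of $\grK$ is $O(Q^{2k+1}B^{-K}Y^{k-K})$, and $Q^{2k+3}\le B^{1/2}$. The points of $\grX$ that do not correspond to $\grK$ have $H>Q$. So \eqref{3.2}, Lemma \ref{lemma3.1} and the bound $|\calY|\ll Y^{s-k+\eps}$ give
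\begin{equation}\label{7.1}
\sum_{\bfy\in\calY}|\Delta(B;\bfy)-E(\bfy)|\ll(YB)^{s-K+\eps}Q^{-1/3}.
\end{equation}

\begin{proof}[The proof of Theorem \ref{theorem1.1}] When $B/Y$ is bounded, the estimate \eqref{1.3} follows from \eqref{4.1}, \eqref{2.2} and Lemma \ref{lemma3.1}. Otherwise, split the integral in \eqref{4.1} between $\Gamma_u\grM$ and $\Gamma_u\grm$, and average over $1\le u\le W$. Lemmata \ref{lemma4.1} and \ref{lemma5.2} then give \eqref{1.3}, since $L^{1/(2k)}=(B/Y)^{1/(140k^5)}$.

Now let $s>2K$, with $n$ arbitrary. By Cauchy's inequality and Lemma \ref{lemma6.1}, we have $F_i\ll YB^{1-\tau}$ on $\dbT\times\grk$. Hence, by \eqref{2.2},
\[
\sum_{\bfy\in\calY\cap\calA}E(\bfy)=\int_{\dbT\times\grk}\calF(\bfalp)\d\bfalp\ll(YB^{1-\tau})^{s-2K}(YB)^{K+\eps}.
\]
Together with \eqref{7.1}, this proves \eqref{1.4}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.2}] For $\bfalp,\bfbet\in\dbT^k$, put
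\[
\Psi_i(\alpha_0,\bfalp,\bfbet)=\sum_{1\le|y|\le Y}e(c_i\alpha_0y^k)f(c_i\bfalp;y)\overline{f(c_i\bfbet;y)}.
\]
By orthogonality and H\"older's inequality, there is an index $i$ for which
\[
\sum_{\bfy\in\calY}|E(\bfy)|^2\le\int_\grk\int_\grk\int_\dbT|\Psi_i|^s\d\alpha_0\d\bfalp\d\bfbet.
\]
By symmetry we may restrict to $\rho(c_i\bfalp)\le\rho(c_i\bfbet)$, at the cost of a factor $2$. Then $|\Psi_i|\le YB^2\rho(c_i\bfbet)^2$. For fixed $\bfbet$, apply Lemma \ref{lemma2.2} and \eqref{2.1} with $w(y,z)=\overline{f(c_i\bfbet;y)}$ on $\calB(Y,B)$. This gives
\[
\int_{\dbT^{k+1}}|\Psi_i|^{2K}\d\alpha_0\d\bfalp\ll B^\eps\bigl(YB^3\rho(c_i\bfbet)^2\bigr)^K.
\]
Since $s>4K$, we have $2s-2K\ge6K+2$. Lemmata \ref{lemma6.1} and \ref{lemma6.2} therefore yield
\[
\sum_{\bfy\in\calY}|E(\bfy)|^2\ll Y^{s-K}B^{2s-K+\eps}\int_\grk\rho(c_i\bfbet)^{2s-2K}\d\bfbet\ll Y^{s+k-2K}B^{2s-2K-\tau}.
\]
As $|\calY|\ll Y^{s-k+\eps}$, Cauchy's inequality gives $\sum_{\bfy\in\calY}|E(\bfy)|\ll(YB)^{s-K}B^{\eps-\tau/2}$. The theorem now follows from \eqref{7.1}.
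\end{proof}

\section{The average of the local densities}
We prove Theorem \ref{theorem1.3} by evaluating \eqref{3.3}, with $B=Y$ and with each $\calA_i$ the full set $1\le|y|\le Y$. Thus $Q=Y^{1/(10k)}$. Let $\grN(Q)\subseteq\dbT\times\grX$ be the set on which $q(\bfxi)\le Q$ and
\[
\alpha_0=\xi_0+\beta_0,\qquad|\beta_j|\le QY^{-k}\quad(0\le j\le k),
\]
for some $\xi_0\in\dbQ/\dbZ$ of order at most $Q$. We claim that, for some $\delta>0$,
\begin{equation}\label{8.1}
\int_{(\dbT\times\grX)\setminus\grN(Q)}|V_i|^s\ll Y^{2s-2K-\delta}.
\end{equation}

Put $\tau_1=1/(30k^2)$ and $Q_1=Y^{\tau_1/(2k+1)}$. The region with $H>Q_1$ is covered by Lemma \ref{lemma3.1}. In the remaining region, $\alpha_0$ has no approximation of the kind just described. Now $V_i/(2Y)$ is an average, over $r$ and $\zeta$, of Weyl sums in $y$ with leading coefficient $c_i\alpha_0$. So Lemma \ref{lemma2.3} gives $V_i\ll Y^{2-\tau_1}$ in this region. We also have the estimate of Hua type
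\[
\int_\dbT\Bigl|\sum_{1\le y\le Y}e(\alpha y^k)\Bigr|^t\d\alpha\ll Y^{t-k+\eps}\quad(t>k^2),
\]
available from \cite[\S14]{Woo2019}. We use it with the even exponent $t=2K-2$, for which orthogonality permits the weights $v_i(y)\ll Y$ to be inserted. The integral of $|V_i|^s$ over the relevant $\alpha_0$ is thus $O(Y^{2s-k-2\tau_1+\eps})$. The subset of $\grX$ with $H\le Q_1$ has measure $O(Q_1^{2k+1}Y^{-k^2})$, and \eqref{8.1} follows.

For $\bfxi^*=(\xi_0,\ldots,\xi_k)\in(\dbQ/\dbZ)^{k+1}$ of order $m$, and $\bfgam\in\dbR^{k+1}$, put
\[
\mathscr S(\bfxi^*)=m^{-2}\sum_{y=1}^m\sum_{z=1}^me(\Phi(y,z;\bfxi^*)),\qquad\mathscr I(\bfgam)=\int_{-1}^1\!\int_{-1}^1e(\Phi(y,z;\bfgam))\d y\d z.
\]
Divide the sum over $y$ in $V_i$ into residue classes modulo $m$. On $\grN(2Q)$ this gives
\begin{equation}\label{8.2}
V_i=Y^2\mathscr S(c_i\bfxi^*)\mathscr I(c_i\bfgam)+O(YQ^3),\qquad\gamma_j=Y^k\beta_j.
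\end{equation}
The measure of $\grN(2Q)$ is $O(Q^{2k+4}Y^{-2K})$, and $Q^{2k+7}\le Y^{1/2}$. So the error in \eqref{8.2} contributes $O(Y^{2s-2K-1/2})$ to the integral over $\grN(2Q)$ of any product of $s$ of the $V_i$.

The set of pairs $(\bfxi^*,\bfgam)$ corresponding to $\grN(2Q)\setminus\grN(Q)$ depends only on $Q$. By \eqref{8.1} and \eqref{8.2}, the integral of $|\mathscr S(c_i\bfxi^*)\mathscr I(c_i\bfgam)|^s$ over this set is $O(Q^{-\delta})$, for every large $Q$. On summing dyadically, we see that
\[
\grC=\sum_{\bfxi^*}e(-n\xi_0)\prod_{i=1}^s\mathscr S(c_i\bfxi^*)\int_{\dbR^{k+1}}\prod_{i=1}^s\mathscr I(c_i\bfgam)\d\bfgam
\]
converges absolutely, with tails $O(Q^{-\delta})$. On $\grN(Q)$ we have $e(-n\alpha_0)=e(-n\xi_0)+O(QY^{-k})$. Hence \eqref{1.6} follows from \eqref{3.3}, \eqref{8.1} and \eqref{8.2}, with a smaller $\delta$. In view of the absolute convergence, the usual theory identifies $\grC$ with a product of local densities. It is positive under the conditions stated in \S1.

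Finally, suppose that $s>2K$. By \eqref{1.4} and \eqref{1.6}, the solutions with $y_1\cdots y_s\ne0$ are counted by \eqref{1.7}. Restoring the $O(B)$ terms with $y=0$ to $F_i$ leaves its $2K$-th moment $O(B^{2K+\eps})$, by \eqref{2.2}. So H\"older's inequality shows that the number of solutions in which some $y_i$ vanishes is
\[
\ll B\cdot B^{2(s-1-2K)}B^{2K+\eps}=B^{2s-2K-1+\eps}.
\]
This completes the proof of Theorem \ref{theorem1.3}.

\section{The failure of the formula for fewer variables}
We finish with Theorem \ref{theorem1.4}. Suppose that $K+3\le s<2K$, and put $m=\lfloor(s-1)/2\rfloor$, so that $m\ge s-K$ and $m\ge k$. Let $b$ be a large prime. Take $\bfy=(1,\ldots,1)$ and
\[
c_1=-c_2=b,\qquad c_{2i-1}=-c_{2i}=1\quad(2\le i\le m),\qquad c_i=1\quad(i>2m).
\]
Then $n\in\{1,2\}$, and both signs occur among the coefficients.

Every $\bfz$ with $z_{2i-1}=z_{2i}$ $(i\le m)$ and $z_i=0$ $(i>2m)$ solves \eqref{1.2}. By Vandermonde's determinant, such a solution is non-singular when it has $k$ distinct coordinates. So the local hypotheses hold, and $N_{s,k}(B;\bfy)\ge B^m\ge B^{s-K}$.

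It remains to show that $\calC(\bfy)\to0$ as $b\to\infty$. Since $s>K+2$, both $\sum T(q)$ and $\int|I|^s$ converge. By H\"older's inequality, the singular integral is $O(b^{-2k/s})$, with implicit constant depending only on $k$ and $s$. The sum of $|S(b\bfxi)|^s$ over the $\bfxi$ of order $q$ equals $T(q)$ when $b\nmid q$, and is at most $b^kT(q/b)$ when $b\mid q$. Two further applications of H\"older's inequality therefore give
\[
\calC(\bfy)\ll b^{-2k/s}+\Bigl(\sum_{q\equiv0\,(b)}T(q)\Bigr)^{1-2/s},
\]
again uniformly in $b$. The right hand side tends to $0$. Thus $\calC(\bfy)\le\frac12$ for large $b$, and Theorem \ref{theorem1.4} follows.

\end{document}
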